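\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\bbP}{\mathbb P}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\Oh}{\mathcal O}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Exponential bounds for monads of sheaves on a smooth hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brown and Walker conjectured that the Beilinson monad of a non-zero sheaf on a smooth hypersurface of degree $d>m$ in $\bbP^m$ has rank at least $2^{\lfloor m/2\rfloor+1}$. This is a cohomological form of the Buchweitz--Greuel--Schreyer conjecture. For every smooth hypersurface, in every characteristic, we prove a lower bound $2^{cm/\log^2m}$, and an exponential one when $d\geq m^{1+\delta}$. For sheaves of positive rank we obtain the conjectured exponent once $d$ is superpolynomial in $m$, and the conjectured inequality itself when $m$ is large and $\log_2 d\geq4\sqrt{m\log_2 m}$.
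\end{abstract}

\maketitle

\section{Introduction}

One expects a sheaf on a smooth hypersurface $X\subset\bbP^m$ of large dimension either to be explained by the ambient space or to be very complicated. A recent instance is due to Ravindra and Raychaudhury \cite{RR}. On a general $X$ of degree $d$, they show that certain arithmetically Cohen--Macaulay (ACM) subvarieties of codimension two, with equations of degree much smaller than $d$, extend to $\bbP^m$. They deduce that globally generated ACM bundles with small first Chern class split.

\smallskip

Behind such results lies the conjecture of Buchweitz, Greuel and Schreyer \cite{BGS}, according to which a non-split ACM bundle on $X$ has rank at least $2^{\lfloor m/2\rfloor-1}$. A bound linear in $m$ follows from \cite{Bruns}. Bundles of low rank are treated in \cite{MPR,RT}, and certain generic polynomials in \cite{Erman21}. For Ulrich bundles there is a better linear bound \cite{LRT}, and divisibility in $K$-theory gives the conjectured bound in even degree and characteristic zero \cite{DRV}.

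\smallskip

Brown and Walker \cite{BW} found a version of the conjecture in which the ACM condition does not appear. For a coherent sheaf $F$ on $X$, or a bounded complex of such, put
$$\rho(F):=\sum_{p,q}\dim\HH^q\big(\bbP^m,F\otimes\Omega^p_{\bbP^m}(p)\big).$$
They conjecture \cite[Conjecture 1.3]{BW} that
\begin{equation}\label{bw}
\rho(F)\geq2^{\lfloor m/2\rfloor+1}\qquad\text{whenever }F\neq0\text{ and }d\geq m+1.
\end{equation}
They prove that \eqref{bw} follows from the Buchweitz--Greuel--Schreyer bound for the size of graded matrix factorizations. When $d=m+1$, its validity for all complexes is equivalent to that bound. They check \eqref{bw} for points and for $\Oh_X$. Walker's total rank theorem \cite{Walker} gives it for sheaves whose support has dimension less than $m/2$. That theorem makes no use of $X$, and for a vector bundle on $X$ it gives only $\rho(F)\geq2$.

\smallskip

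Here we obtain exponential and nearly exponential lower bounds that hold for all coherent sheaves. The hypersurface need not be general, and no depth or stability condition is imposed on the sheaf. We do not prove \eqref{bw} in full: we treat sheaves rather than complexes, and we reach the exact bound only for sheaves of positive rank in a range of degrees. In particular, we do not settle the Buchweitz--Greuel--Schreyer conjecture.

\medskip

\noindent{\it Conventions.} The ground field is algebraically closed, of any characteristic. Throughout, $X$ is a smooth hypersurface of degree $d$ in $\bbP=\bbP^m$, where $m\geq2$, and $F$ is a non-zero coherent sheaf on $X$. We also regard $F$ as a sheaf on $\bbP$, and write $e$ for the codimension of its support {\it in $\bbP$}. Thus $e=1$ exactly when $F$ has positive rank on $X$. The homogeneous coordinate ring of $\bbP$ is $S$. Logarithms are to base $2$.

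\section{Statements of the main results}

Our first result applies to every $F$.

\begin{thm}\label{all}
Assume that $d\geq m+1$.
\begin{enumerate}
\item[(i)] There is an absolute constant $c>0$ such that $\rho(F)\geq2^{cm/\log^2m}$.
\item[(ii)] For each $\delta>0$ there is a constant $c_\delta>0$, depending only on $\delta$, such that $\rho(F)\geq2^{c_\delta m}$ whenever $d\geq m^{1+\delta}$.
\end{enumerate}
\end{thm}

For vector bundles, and more generally for sheaves of positive rank, we can say more.

\begin{thm}\label{positive}
Assume that $d\geq m+1$ and that $F$ has positive rank on $X$.
\begin{enumerate}
\item[(i)] With an error term depending only on $m$,
$$\log\rho(F)\geq\Big(1-\frac{\log m}{\log d}\Big)\frac m2-o(m).$$
\item[(ii)] There is an absolute constant $m_0$ such that \eqref{bw} holds for $F$ whenever $m\geq m_0$ and $\log d\geq4\sqrt{m\log m}$.
\end{enumerate}
\end{thm}

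\begin{remark}
If $m$ is odd and $X$ contains a linear space $Z$ of dimension $(m-1)/2$, then $\rho(\Oh_Z)=2^{(m+1)/2}$. So Theorem \ref{all}(ii) is optimal up to the value of $c_\delta$.
\end{remark}

The number $\rho(F)$ is the rank of one particular monad of $F$, and our main inequality holds for any monad.

\begin{defn}
A {\it monad} of $F$ is a bounded complex $B$ of finite direct sums of line bundles on $\bbP$ whose only non-zero cohomology sheaf is $\mathcal H^0(B)\cong F$. Its {\it rank} is the sum of the ranks of its terms. It has {\it width at most $w$} if $|b-b'|\leq w$ for any two summands $\Oh(b)$ and $\Oh(b')$ occurring in $B$.
\end{defn}

\begin{thm}\label{key}
Suppose that $F$ has a monad of rank $\beta$ and width at most $w$, where $1\leq w\leq d/4$. Let $s$ be an integer with $e\leq s\leq m/4$. Then
\begin{equation}\label{keyineq}
\nu\leq2m^2\beta^2\Big(\frac{4m}{s}\Big)^{5s}\left(\Big(\frac wd\Big)^{s-e}+\frac{m^{s-e}}{2^m}\right),
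\end{equation}
where one may take $\nu=d/w$ if $e=1$, and $\nu=e!\,(2/w)^e$ if $d\geq2e$.
\end{thm}

The length of the monad does not enter \eqref{keyineq}. Applying the inequality to free resolutions, we find that subschemes of low regularity have many syzygies, whatever their dimension and depth.

\begin{thm}\label{subschemes}
Assume that $d\geq m^{1+\delta}$ with $\delta>0$. Let $Z\subset X$ be a non-empty closed subscheme whose saturated ideal $I\subset S$ is $m$-regular. Then the Betti numbers of $S/I$ add up to at least $2^{c_\delta m}$.
\end{thm}

The proofs start from the obstruction $\eta$ to extending $F$ to the first order thickening of $X$. As $X$ is smooth, $\eta$ is nilpotent. This bounds the twisted endomorphisms of $F$ by a sum of Ext groups on $\bbP$. For the twist we use the bundles that Eisenbud and Schreyer \cite{ES} construct from a product of projective lines. Testing complexes against such bundles is the method of \cite{ES,EE}. The main point here is Proposition \ref{upper}: because $F$ is a sheaf, these Ext groups decay geometrically away from an expected cohomological degree.

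\section{Preliminaries on monads}

As $F$ is a non-zero torsion sheaf on $\bbP$, every monad of $F$ has rank $\beta\geq2$. More precisely,
\begin{equation}\label{totalrank}
\beta\geq2^e.
\end{equation}
To see this, localize at a generic point of the support having codimension $e$. Then apply the total rank theorem: over a regular local ring of dimension $e$ containing a field, the Betti numbers of a non-zero module of finite length add up to at least $2^e$ (see \cite{Walker}, and \cite{VW} for characteristic two).

By Beilinson's theorem \cite{Bei}, $F$ has a monad involving only $\Oh,\Oh(-1),\dots,\Oh(-m)$. After cancelling summands, we may assume that its differential has no non-zero constant entries. Bott's formula then gives
$$B^i=\bigoplus_{p=0}^m\HH^{i+p}\big(F\otimes\Omega_{\bbP}^p(p)\big)\otimes\Oh(-p).$$
This is the {\it Beilinson monad}. It has rank $\rho(F)$ and width at most $m$, and $B^i=0$ for $|i|>m$.

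The next lemma is needed only for Theorem \ref{all}(i). It bounds Betti numbers by means of pure tables, an idea used by Erman in \cite{Erman10}. Polynomial estimates of the same kind appear in \cite{BEK}.

\begin{lemma}\label{length}
Let $B$ be the Beilinson monad of $F$, and let $\ell$ be the largest value of $|i|$ with $B^i\neq0$. Then $e\leq\ell$ and
$$\rho(F)\geq m^{-1/2}\exp\Big(\frac{\ell(\ell-1)}{2m}\Big).$$
\end{lemma}

\begin{proof}
The stalks of $F$ have projective dimension at most $\ell$ on $\bbP$, so $1\leq e\leq\ell\leq m$.

If $B^{-\ell}\neq0$, consider the complex $B^{-\ell}\to\dots\to B^0$. Otherwise consider the dual of $B^0\to\dots\to B^\ell$. In either case, passing to twisted global sections gives a minimal complex of graded free $S$-modules of length $\ell$ whose higher homology has finite length. By the acyclicity lemma \cite{PS} it is a minimal free resolution. Its generators have degrees in an interval of length $m$.

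By \cite{BS}, the Betti table of any finitely generated graded $S$-module is a positive linear combination of Betti tables of Cohen--Macaulay modules with pure resolutions. Take a pure table of length $\ell$ occurring for our resolution, with degrees $t_0<\dots<t_\ell$ and entries $b_0,\dots,b_\ell$. The Herzog--K\"uhl equations say that $\sum_i(-1)^ib_iP(t_i)=0$ for every polynomial $P$ of degree at most $r:=\ell-1$.

Let $p(t)=r!\,\Delta^r\big[\binom tr\binom{t-m}r\big]$ be the discrete Chebyshev polynomial of degree $r$, where $\Delta$ is the forward difference. The definition gives $|p(-1)|=\prod_{i=1}^r(m+i)$, and by \cite[\S2.8]{Szego},
$$\|p\|^2:=\sum_{t=0}^{m-1}p(t)^2=\frac m{2r+1}\prod_{i=1}^r(m^2-i^2).$$
Take $P(t)=p(t_\ell-t-1)$. Since $0\leq t_\ell-t_i-1\leq m-1$ for $i<\ell$, we get $b_\ell|p(-1)|\leq\|p\|\sum_ib_i$. Moreover,
$$\frac{p(-1)^2}{\|p\|^2}=\frac{2r+1}m\prod_{i=1}^r\frac{m+i}{m-i}\geq\frac1m\exp\Big(\frac{r(r+1)}m\Big).$$
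Now sum over the pure tables of length $\ell$, with their coefficients. Their last entries add up to the last Betti number of the resolution, which is at least $1$.
\end{proof}

\section{The obstruction to infinitesimal extendability}

Let $i\colon X\to\bbP$ be the inclusion. The complex $Li^*i_*F$ has cohomology $F$ in degree $0$ and $F(-d)$ in degree $-1$. Hence there is an exact triangle
\begin{equation}\label{triangle}
F(-d)[1]\longrightarrow Li^*i_*F\longrightarrow F\overset{\eta}{\longrightarrow}F(-d)[2].
\end{equation}
The class $\eta$ is the sheaf version of Eisenbud's operator \cite{Eis}. For a vector bundle it is the obstruction to extending $F$ to the first order thickening of $X$. Its vanishing is what is at stake in the splitting theorems of \cite{MPR,RR}. We use only its nilpotence.

\begin{prop}\label{tower}
For every vector bundle $V$ on $\bbP$,
$$\dim\Hom(F,F\otimes V)\leq\sum_{1\leq j\leq(m+1)/2}\dim\Ext^{2j-1}_{\bbP}\big(F,F\otimes V(-jd)\big).$$
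\end{prop}

\begin{proof}
Put $E_j=\Ext^{2j}_X(F,F\otimes V(-jd))$. Apply $\Hom_X(-,F\otimes V(-jd))$ to \eqref{triangle}. By adjunction we get exact sequences
$$\Ext^{2j-1}_{\bbP}\big(F,F\otimes V(-jd)\big)\longrightarrow E_{j-1}\overset{\eta}{\longrightarrow}E_j.$$
Since $X$ is smooth and projective of dimension $m-1$, we have $E_j=0$ for $2j\geq m$. Add up the resulting bounds for $\dim E_{j-1}-\dim E_j$.
\end{proof}

\section{Estimates via a product of projective lines}

Identify $\bbP$ with the space of effective divisors of degree $m$ on $\bbP^1$, and let
$$\pi\colon Q:=(\bbP^1)^m\longrightarrow\bbP$$
be the addition map. It is finite and flat, and $\pi^*\Oh(1)=\Oh(1,\dots,1)$. Fix a component $Y$ of codimension $e$ of the support of $F$. We choose the identification so that $Y$ is not contained in the locus $D$ of non-reduced divisors.

Put $G=\pi^*F$. For $z\in\bbZ^m$ and $t\in\bbZ$, write
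$$L_z=\Oh_Q(z_1-1,\dots,z_m-1),\qquad z-t=(z_1-t,\dots,z_m-t).$$
By the K\"unneth formula, the cohomology of $L_z$ has dimension $\prod_i|z_i|$ and is concentrated in degree $\#\{i:z_i<0\}$. Proposition \ref{tower} for $V=\pi_*L_z$ reads
\begin{equation}\label{star}
\dim\Hom(G,G\otimes L_z)\leq\sum_{1\leq j\leq(m+1)/2}\dim\Ext_Q^{2j-1}(G,G\otimes L_{z-jd}).
\end{equation}
We bound the left side from below by counting multiples of the identity.

\begin{lemma}\label{lower}
Let $z_1,\dots,z_m$ be positive integers. Then $\dim\Hom(G,G\otimes L_z)$ is at least
\begin{enumerate}
\item $\prod_{i>e}z_i$, always;
\item $e!\prod_{i>e}z_i$, if $z_1,\dots,z_e\geq e$;
\item $\prod_iz_i$, if $e=1$ and $z_1\leq d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the map $\HH^0(L_z)\to\Hom(G,G\otimes L_z)$ given by multiplication. In case (3), the annihilator of $F$ is the ideal of $X$. As $\pi$ is flat, the kernel of the map is $\HH^0(L_{z-d})=0$.

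In general, a section in the kernel vanishes at every point of $\pi^{-1}(Y)$. So it suffices to find enough points of $\pi^{-1}(Y)$ imposing independent conditions on $\HH^0(L_z)$.

For $\sigma\in(\bbP^1)^{m-e}$, the image of $(\bbP^1)^e\times\{\sigma\}$ is a linear space of dimension $e$, so it meets $Y$. For general $\sigma$ it misses $Y\cap D$, since $\dim\pi^{-1}(Y\cap D)<m-e$. Then $(\bbP^1)^e\times\{\sigma\}$ contains a point of $\pi^{-1}(Y)$ with distinct coordinates. Permuting the first $e$ coordinates gives $e!$ such points. They lie in a grid with $e$ values in each coordinate. If $z_1,\dots,z_e\geq e$, they therefore impose independent conditions on the sections of $L_z$ over $(\bbP^1)^e\times\{\sigma\}$. Without that assumption, one of them still imposes one condition.

For $i>e$, choose a general set $\Sigma_i\subset\bbP^1$ of $z_i$ points. Restriction identifies $\HH^0(L_z)$ with the direct sum, over $\sigma\in\prod_{i>e}\Sigma_i$, of the spaces of sections over $(\bbP^1)^e\times\{\sigma\}$. This proves (1) and (2).
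\end{proof}

The terms on the right side of \eqref{star} are controlled by the following estimate.

\begin{prop}\label{upper}
Suppose that $F$ has a monad of rank $\beta$ and width at most $w$, where $w\geq1$. Let $y\in\bbZ^m$ and $k\in\bbZ$. Put
$$q=\#\{i:y_i<0\},\qquad v=\max\{e,|k-q|\}.$$
Then for every real number $\Lambda\geq w$,
$$\dim\Ext^k_Q(G,G\otimes L_y)\leq\beta^2\Big(\frac w\Lambda\Big)^v\prod_{i=1}^m(|y_i|+\Lambda).$$
\end{prop}

\begin{proof}
For $T\subset\{1,\dots,m\}$, let $p_T$ be the projection from $Q$ to the product of the factors not in $T$. By generic flatness, $G$ is flat over a dense open subset $U_T$ of the target. If $|T|<e$, the support of $G$ does not dominate the target, and we take $U_T$ disjoint from its image. Choose sets $\Sigma_i\subset\bbP^1$ of $|y_i|$ general points, so that $\prod_{i\notin T}\Sigma_i\subset U_T$ for every $T$.

On the $i$-th factor we have an exact triangle
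\begin{align*}
\Oh(-1)\longrightarrow\Oh(y_i-1)\longrightarrow\Oh_{\Sigma_i}&\qquad\text{if }y_i\geq0,\\
\Oh_{\Sigma_i}[-1]\longrightarrow\Oh(y_i-1)\longrightarrow\Oh(-1)&\qquad\text{if }y_i<0.
\end{align*}
Taking the external product exhibits $L_y$ as an iterated extension in the derived category, with one piece for each $T$ and each $\sigma\in\prod_{i\notin T}\Sigma_i$. This piece is $\iota_*N[-q_T]$. Here $\iota\colon Q_\sigma\to Q$ is the inclusion of the fibre $p_T^{-1}(\sigma)\cong(\bbP^1)^{|T|}$, and
$$N=\Oh_{Q_\sigma}(-1,\dots,-1),\qquad q_T=\#\{i\notin T:y_i<0\}.$$
By flatness, $L\iota^*G$ is a sheaf $G_\sigma$. The contribution of this piece to $\Ext^k_Q(G,G\otimes L_y)$ is therefore bounded by the dimension of
\begin{equation}\label{piece}
\Ext^{k-q_T}_{Q_\sigma}(G_\sigma,G_\sigma\otimes N).
\end{equation}

Suppose that \eqref{piece} is non-zero. Then $G_\sigma\neq0$, so $|T|\geq e$. Also $0\leq k-q_T\leq|T|$, because \eqref{piece} is an Ext group of coherent sheaves on a smooth projective variety of dimension $|T|$. As $0\leq q-q_T\leq|T|$, it follows that $|k-q|\leq|T|$. Hence $|T|\geq v$.

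Let $B_\sigma$ be the pull-back of the monad to $Q_\sigma$. Then \eqref{piece} is a hypercohomology group of $B_\sigma^\vee\otimes B_\sigma\otimes N$. This complex has $\beta^2$ summands $\Oh(b-1,\dots,b-1)$ with $|b|\leq w$, and each has cohomology of dimension $|b|^{|T|}$. So \eqref{piece} has dimension at most $\beta^2w^{|T|}$. Summing over the pieces,
$$\dim\Ext^k_Q(G,G\otimes L_y)\leq\beta^2\sum_{|T|\geq v}w^{|T|}\prod_{i\notin T}|y_i|\leq\beta^2\Big(\frac w\Lambda\Big)^v\sum_T\Lambda^{|T|}\prod_{i\notin T}|y_i|.$$
The last sum equals $\prod_i(|y_i|+\Lambda)$.
\end{proof}

\section{Proof of Theorem \ref{key} via a choice of twists}\label{choice}

We choose $z$ so that, for most $j$, the degree $2j-1$ in \eqref{star} differs by $s$ from the degree in which $L_{z-jd}$ has cohomology. The remaining $j$ will be those for which this cohomology is exponentially smaller than that of $L_z$.

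Fix an integer $s$ with $1\leq s\leq m/4$, and put $a=\lfloor m/2\rfloor-s$. Let $u_1=\dots=u_s=1$, and let $u_{s+1}<\dots<u_m$ be the elements of
$$\{1,\dots,m+s\}\setminus\{a+1,\dots,a+2s\}.$$
Call an integer $x$ {\it central} if $a+2\leq x\leq a+2s$. Set
$$q(x)=\#\{i:u_i<x\},\qquad\Pi(x)=\prod_{i=1}^m(|u_i-x|+s),$$
$$\gamma=\prod_{i=1}^mu_i,\qquad A=(60m)^s\Big(\frac ms\Big)^{4s}.$$

\begin{lemma}\label{numerical}
Let $x$ be an integer with $2\leq x\leq m+1$.
\begin{enumerate}
\item If $x$ is not central, then $|q(x)-(x-1)|=s$ and $\Pi(x)\leq\gamma A$.
\item If $x$ is central, then $\Pi(x)\leq2m\,4^s\,2^{-m}\gamma A$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $q(x)=x-1+s$ for $x\leq a+1$, and $q(x)=x-1-s$ for $x\geq a+2s+1$.

Put $M=m+s$. Using $s\leq M$ and $\binom{2m}s^2\leq30^s(m/s)^{2s}$, we get
\begin{align*}
\prod_{u=1}^M(|u-x|+s)&=s\,(x-1)!\,(M-x)!\binom{x-1+s}s\binom{M-x+s}s\\
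&\leq M!\binom{M-1}{x-1}^{-1}30^s\Big(\frac ms\Big)^{2s}.
\end{align*}
To obtain $\Pi(x)$ from the left side, we remove $2s$ factors, each at least $s$, and insert $s$ factors equal to $x-1+s\leq2m$. The omitted integers $a+1,\dots,a+2s$ are at most $m$, so $M!\leq\gamma m^{2s}$. Therefore
$$\Pi(x)\leq\gamma A\binom{M-1}{x-1}^{-1}.$$
This proves (1). If $x$ is central, then $x-1\geq a$ and $M-x\geq a$, whence
$$\binom{M-1}{x-1}\geq\binom{2a}a\geq\frac{4^a}{2a+1}\geq\frac{2^{m-1-2s}}m.$$
This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Put $\kappa=d/2$ and $z_i=\lceil\kappa u_i\rceil$. Fix $j$ in \eqref{star}, and let $x=2j$ and $y=z-jd$. Since $\kappa\geq1$ and $\kappa x=jd$ is an integer, $y_i<0$ if and only if $u_i<x$. Take $\Lambda=ds/4\geq w$. As $|y_i|\leq\kappa|u_i-x|+\frac12$, we have
$$\prod_i(|y_i|+\Lambda)\leq\kappa^m\,\Pi(x).$$

Apply Proposition \ref{upper} with $k=x-1$, together with Lemma \ref{numerical}. If $x$ is not central, then $v=s$, and the $j$-th term of \eqref{star} is at most
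$$\beta^2\kappa^m\gamma\Big(\frac{4w}{ds}\Big)^sA=\beta^2\kappa^m\gamma\;240^s\Big(\frac ms\Big)^{5s}\Big(\frac wd\Big)^s.$$
If $x$ is central, then $v\geq e$, and the term is at most
$$\beta^2\kappa^m\gamma\Big(\frac{4w}{ds}\Big)^e\,\frac{2m\,4^sA}{2^m}\leq\beta^2\kappa^m\gamma\;2m\cdot960^s\Big(\frac ms\Big)^{5s}\Big(\frac wd\Big)^e\frac{m^{s-e}}{2^m},$$
where we used $(4m/s)^e\leq(4m/s)^s$. There are at most $m$ terms, and $960<4^5$. So the right side of \eqref{star} is at most $\kappa^m\gamma(w/d)^e$ times the right side of \eqref{keyineq}.

By Lemma \ref{lower}, the left side of \eqref{star} is at least $\kappa^m\gamma$ if $e=1$, and at least $e!\,\kappa^{m-e}\gamma$ if $d\geq2e$. Dividing by $\kappa^m\gamma(w/d)^e$ gives the two values of $\nu$.
\end{proof}

\section{Proofs of Theorems \ref{all}, \ref{positive} and \ref{subschemes}}

We will use repeatedly that $t\mapsto(4m/t)^t$ is increasing for $0<t\leq m$.

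\begin{proof}[Proof of Theorem \ref{all}]
Part (ii) follows from the next claim, applied to the Beilinson monad.

\begin{claim}\label{expclaim}
For each $\delta>0$ there is $c_\delta>0$ such that, if $d\geq m^{1+\delta}$, every monad of $F$ of width at most $2m$ has rank $\beta\geq2^{c_\delta m}$.
\end{claim}

\noindent{\it Proof of Claim \ref{expclaim}.} We may assume that $\delta\leq1$. As $\beta\geq2$, we may also assume that $m$ is large in terms of $\delta$. Choose $0<\lambda\leq1/8$ with
\begin{equation}\label{lambda}
2\lambda+12\lambda\log(2/\lambda)<\delta/2,
\end{equation}
and suppose that $\beta\leq2^{\lambda m}$. Then $e\leq\lambda m$ by \eqref{totalrank}. Put
$$w=2m,\qquad s=e+\Big\lfloor\frac m{2\log m}\Big\rfloor.$$
For large $m$ we have $s\leq2\lambda m\leq m/4$ and $d\geq4w\geq2e$. So Theorem \ref{key} applies with
$$\nu=\frac{e!}{m^e}\geq\Big(\frac e{4m}\Big)^e\geq\Big(\frac s{4m}\Big)^s.$$
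We have $m^{s-e}2^{-m}\leq2^{-m/2}$ and $(w/d)^{s-e}\leq(2m^{-\delta})^{s-e}=2^{-\delta m/2+o(m)}$. Hence \eqref{keyineq} gives
$$2^{\delta m/2-o(m)}\leq\beta^2\Big(\frac{4m}s\Big)^{6s}\leq2^{2\lambda m}\Big(\frac2\lambda\Big)^{12\lambda m}.$$
For large $m$ this contradicts \eqref{lambda}, and the claim is proved.

\smallskip

We turn to (i). By (ii) with $\delta=1$, we may assume that $m+1\leq d\leq m^2$. In this range we replace the decay in Proposition \ref{upper} by vanishing. Let $B$ be the Beilinson monad, let $\ell$ be as in Lemma \ref{length}, and put $\rho=\rho(F)$ and $s=2\ell+3$.

\begin{claim}\label{smalldegree}
We have $m\leq2\log\rho+9s\log m$.
\end{claim}

\noindent{\it Proof of Claim \ref{smalldegree}.} This is clear if $s>m/4$. Otherwise use the notation of Section \ref{choice}, with $\kappa=d/2$, and put
$$z_i=1\quad(i\leq s),\qquad z_i=\lceil\kappa u_i\rceil\quad(i>s).$$
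Since $e\leq\ell\leq s$, Lemma \ref{lower}(1) shows that the left side of \eqref{star} is at least $\kappa^{m-s}\gamma$.

Let $x=2j$. The $j$-th term of \eqref{star} is the dimension of the hypercohomology in degree $x-1$ of $\pi^*(B^\vee\otimes B)\otimes L_{z-jd}$. This complex lies in degrees $-2\ell,\dots,2\ell$. It has $\rho^2$ summands, each of the form $L_{z-t}$ with
$$(j-1)d<t<(j+1)d,$$
because $B$ has width at most $m<d$. If $t=1$, then $L_{z-t}$ has no cohomology. If $t>1$, its cohomology lies in degree $q'=\#\{i:z_i<t\}$. The conditions $z_i<t$ and $u_i<x$ both hold for $i\leq s$. For $i>s$ they agree unless $u_i\in\{x-1,x,x+1\}$. Thus $-1\leq q'-q(x)\leq2$.

If $x$ is not central, then $|q'-(x-1)|\geq s-2>2\ell$ by Lemma \ref{numerical}, and the term vanishes. If $x$ is central, we use the inequalities $|z_i-t|\leq\kappa(|u_i-x|+s)$, which hold for all $i$ since $s\geq3$. They bound the term by $\rho^2\kappa^m\Pi(x)$. Now \eqref{star} and Lemma \ref{numerical}(2) give
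$$2^m\leq2m^2\rho^2(4\kappa)^sA\leq2m^2\rho^2\Big(\frac{120\,m^7}{s^4}\Big)^s\leq\rho^2m^{9s},$$
which proves the claim.

\smallskip

By Claim \ref{smalldegree}, either $\log\rho\geq m/4$ or $2\ell+3\geq m/(18\log m)$. In the second case, Lemma \ref{length} gives $\log\rho\geq cm/\log^2m$ for an absolute $c>0$ and all large $m$. As $\rho\geq2$, decreasing $c$ takes care of the remaining $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
We may assume that $m$ is large. We may also assume that $d\geq4m$, since otherwise the main term in (i) is at most $m/\log m$ and the hypothesis of (ii) fails. Apply Theorem \ref{key} to the Beilinson monad with
$$e=1,\qquad w=m,\qquad s=1+\Big\lceil\frac m{\log d}\Big\rceil.$$
Then $2\leq s\leq2+m/\log m\leq m/4$. Since $d^{s-1}\geq2^m$, we have $(m/d)^{s-1}\leq m^{s-1}2^{-m}$. So \eqref{keyineq} yields
\begin{equation}\label{final}
2\log\rho(F)\geq m+\log d-2-(s+2)\log m-5s\log(4m/s).
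\end{equation}
Part (i) follows, because
$$(s+2)\log m\leq\frac{m\log m}{\log d}+4\log m,\qquad s\log(4m/s)=O\Big(\frac{m\log\log m}{\log m}\Big).$$

For (ii), note that $4m/s\leq m^2$, so the subtracted terms in \eqref{final} add up to at most $13s\log m$. If $\log d\geq4\sqrt{m\log m}$, then
$$\log d-13s\log m\geq\log d-\frac{13m\log m}{\log d}-26\log m\geq\frac34\sqrt{m\log m}-26\log m.$$
This is at least $2$ for large $m$, and then $\rho(F)\geq2^{m/2+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{subschemes}]
The module $S/I$ has positive depth and regularity at most $m-1$. Its minimal free resolution therefore has length at most $m$ and generators in degrees between $0$ and $2m-1$. The associated complex of sheaves is a monad of $\Oh_Z$ of width at most $2m$, and Claim \ref{expclaim} applies.
\end{proof}

\end{document}
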